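# Snaking and sky catastrophes in Reeb and geodesic flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** A closed orbit can be lost during a deformation of a vector field without zeros because its period grows without bound. It has been an open question whether such a *sky catastrophe* can occur among Reeb flows, and in particular among geodesic flows of closed manifolds. We construct Reeb examples on every closed contact manifold of dimension at least three. We construct geodesic examples on every closed manifold of dimension at least three and on every closed surface with a handle. All of these persist under $C^0$-small perturbations of the vector fields. We also show that a simple closed geodesic on the two-sphere can be lost in this way. The mechanism is the snaking of localized patterns: the closed orbits follow a loop of connecting orbits and gain length on every circuit.

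## 1 Introduction

Following a closed orbit while the equations are deformed is one of the oldest ways of finding periodic motions. Poincaré used it for closed geodesics on convex surfaces [12], and it underlies the Fuller index [9] and global Hopf bifurcation [5]. The method fails if the period grows without bound while the parameter stays in a compact interval. Fuller showed by example that this can happen even for vector fields without zeros, and he asked for conditions that prevent it. The phenomenon is now called a (blue) sky catastrophe. It is known to occur in dissipative systems [15], and in Hamiltonian systems whose orbits approach an equilibrium [8].

In this paper we consider Reeb flows. The Reeb field $X$ of a contact form $\lambda$ is defined by $\lambda(X)=1$ and $d\lambda(X,\cdot)=0$. Geodesic flows and Hamiltonian flows on star-shaped energy levels are of this type. The period of a closed Reeb orbit equals its action. Hence, along a smooth family of closed orbits $c_\sigma$ of forms $\lambda_{\mu(\sigma)}$, the period satisfies
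$$
T'(\sigma)=\mu'(\sigma)\int_{c_\sigma}\partial_\mu\lambda_\mu,\qquad\text{so}\qquad |(\log T)'|\le C|\mu'|. \tag{1.1}
$$
Savelyev [13] observed that the period can therefore blow up only if $\mu$ travels an infinite distance back and forth. This rules out the classical catastrophes, in which $\mu$ converges monotonically. He also excluded sky catastrophes for metrics of nonpositive curvature [14]. These are the strongest results we know of, and his work leaves three questions open. Can a path of Reeb flows on a closed manifold have a sky catastrophe? Can a path of geodesic flows? If so, can the catastrophe always be removed by a small perturbation? We show that the answers are yes, yes, and no.

A parameter that oscillates forever while a solution grows is familiar in pattern formation, where it is called *snaking* [2, 11, 17]. For lattice equations, Bramburger and Sandstede [4] and Bramburger [3] derive the bifurcation diagram from a single closed loop of heteroclinic orbits. One circuit of the loop returns the heteroclinic orbit shifted by some number of iterates. If the shift is nonzero, a single pulse glued from the loop lengthens on every circuit. By contrast, [3] shows that multi-pulses, in which several fronts move along the loop independently, lie on closed curves. We take our method from these papers. The plateau of the pulse becomes a long passage near a hyperbolic closed orbit. The result of [3] suggests the design: exactly one connecting orbit should travel around the loop, while any other is held in place.

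As an example, consider a return map on $\mathbb C$ that first rotates the circle of radius $r$ by an angle $\tau(r)$ and then applies $(x,y)\mapsto(a+x/2,2y)$. Suppose that $\tau=0$ for $r\ge1$ and that $\tau\to\infty$ as $r\downarrow r_*$. A point $re^{i\theta}$ is fixed whenever
$$
\vartheta(\theta)-\theta=\tau(r),\qquad a=r\big(\cos\theta-\tfrac12\cos\vartheta(\theta)\big),\qquad \vartheta(\theta):=\arcsin\big(\tfrac12\sin\theta\big). \tag{1.2}
$$
As $r\downarrow r_*$, the angle $\theta$ tends to $-\infty$ and $a$ oscillates forever. We will realize this map by a Reeb flow in which the circle $r=r_*$ lies on the stable manifold of a closed orbit, so that the period diverges.

Several of our ingredients are standard. Plugs go back to Wilson [16] and were used for closed characteristics by Cieliebak [6]. Disc maps are suspended to Reeb flows in [1]. Long spirals around a neck are used by Colding and Minicozzi [7] to defeat area bounds. What is new is a connected branch of unbounded period in the Reeb and Riemannian settings, together with its persistence.

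Section 2 states our hypotheses and results. Section 3 constructs a Reeb model and a geodesic model. The remaining proofs are in Section 4, and Section 5 discusses what is left open.

## 2 Main Results

Let $M$ be a closed manifold. A *homotopy* is a smooth family $X=\{X_\mu\}_{\mu\in[0,1]}$ of vector fields without zeros, with flows $\phi_\mu^t$. We also regard $X$ as a vector field on $M\times[0,1]$. Its closed orbits form the locally compact space
$$
S(X)=\{(x,T,\mu)\in M\times(0,\infty)\times[0,1]:\ \phi^T_\mu(x)=x\}.
$$
A closed subset of $S(X)$ is compact exactly when $T$ is bounded on it.

We say that $X$ has a **sky catastrophe** if some connected component of $S(X)$ meets $\{\mu=0\}$ and is not compact. In a locally compact Hausdorff space, a component is compact if and only if it lies in a compact open set. Hence this is the notion used in [13], with the lost orbit placed at $\mu=0$. The catastrophe is **stable** if every homotopy sufficiently close to $X$ in the $C^0$ norm also has one. The perturbations need not be Reeb fields.

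**Hypothesis 1.** *There is a smooth family of closed orbits $c_\sigma$ of $X_{\mu(\sigma)}$, $\sigma\in[0,\infty)$, whose least periods tend to infinity. We have $\mu(0)=0$ and $0<\mu(\sigma)<1$ for $\sigma>0$, and $c_0$ is nondegenerate.*

Here nondegenerate means that $1$ is not an eigenvalue of the linearized return map. Let $\Gamma\subset M\times[0,1]$ be the closure of the union of the sets $c_\sigma\times\{\mu(\sigma)\}$. The next hypothesis describes where these orbits spend their time.

**Hypothesis 2.** *There are $m\in\{1,2\}$, an open neighbourhood $U$ of $\Gamma$, a smooth map $\zeta:U\to\mathbb R/m\mathbb Z$, and a closed one-form $\omega$ on $U$, with the following properties.*

1. *We have $d\zeta(X)>0$ on $\Sigma:=\zeta^{-1}(\mathbb Z/m\mathbb Z)$. Moreover, $\int_{c_\sigma}d\zeta=m$ and $\int_{c_\sigma}\omega=0$.*
2. *There are hyperbolic closed orbits $\gamma_1,\dots,\gamma_m$, common to all $X_\mu$, with $\gamma_j$ in the region $j-1<\zeta<j$. Every orbit in $\Gamma$ that misses $\Sigma$ is one of them.*
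3. *If $m=2$, then $\omega(X)>0$ on $\gamma_1$ and $\omega(X)<0$ on $\gamma_2$.*

A closed orbit in $U$ is **admissible** if the integrals of $d\zeta$ and $\omega$ over it are $m$ and $0$. A **cycle** consists of $m$ orbits in $U$ at a common value of $\mu$. The $j$th of them runs from $\gamma_j$ to $\gamma_{j+1}$, with indices modulo $m$, and meets $\Sigma$ exactly once. In our examples the cycles form a closed loop, as the heteroclinic orbits do in [3].

**Hypothesis 3.** *Every admissible closed orbit of $X$ in $U$ is one of the $c_\sigma$. Every cycle lies in $\Gamma$ and has $0<\mu<1$.*

The hypotheses remain true when $U$ is made smaller.

**Theorem 2.1.** *Assume Hypotheses 1–3. Then the orbits $c_\sigma$ form a connected component of $S(X)$. For every homotopy $Y$ sufficiently $C^0$-close to $X$, the space $S(Y)$ has a noncompact component that meets $\{\mu=0\}$ and misses $\{\mu=1\}$.*

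The next two theorems answer the questions of the introduction.

**Theorem 2.2.** *Let $\lambda$ be a contact form on a closed manifold $M$ of dimension at least three, and let $V\subset M$ be open and nonempty.*

1. *There is a smooth path of contact forms for $\ker\lambda$, equal to $\lambda$ outside $V$, whose Reeb fields have a stable sky catastrophe.*
2. *Suppose $V$ contains an embedded closed Reeb orbit $\gamma$ of $\lambda$. Then there is a smooth path of contact forms for $\ker\lambda$, starting at $\lambda$ and equal to $\lambda$ outside $V$, along which $\gamma$ continues to a path of closed orbits with period tending to infinity.*

The second statement applies, for example, to any fibre of the Hopf flow on $S^{2n+1}$. For Riemannian metrics on a manifold $Q$, we identify all unit cotangent bundles by radial scaling.

**Theorem 2.3.**

1. *Let $Q$ be a closed manifold of dimension at least three, or a closed surface of the form $T^2\#Q'$. There is a smooth path of Riemannian metrics on $Q$ whose geodesic flows have a stable sky catastrophe.*
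2. *There is a smooth path of Riemannian metrics on $S^2$ whose geodesic flows have a sky catastrophe.*

*In both cases the path carries a smooth family of simple closed geodesics that starts at $\mu=0$ and has length tending to infinity.*

Reeb fields and geodesic fields depend on only one derivative of the form or the metric. The stable examples therefore fill $C^1$-open sets of paths of contact forms and of metrics.

## 3 Application to Reeb and Geodesic Flows

The hypotheses concern only a neighbourhood of the compact set $\Gamma$. We may therefore verify them in local models and embed these afterwards.

**A Reeb flow on a solid torus.** On $(\mathbb R/L\mathbb Z)\times\mathbb C$ we use coordinates $s$ and $z=x+iy=re^{i\theta}$. Put $\rho=r^2/2$, $\alpha=\rho\,d\theta$ and $\lambda_{\rm st}=ds+\alpha$. We modify $\lambda_{\rm st}$ in two disjoint regions.

The first region is the *plug* $|s|\le1$. Choose a smooth function $b(s)\in[0,1]$, supported in $(-1,1)$, with $b=1$ only at $s=0$ and $b''(0)<0$. Choose a smooth function $\chi(\rho)\ge0$, supported in $(0,1/2)$, with a point $\rho_*$ such that
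$$
\chi(\rho_*)>0,\qquad \chi'(\rho_*)=-1,\qquad \chi''(\rho_*)>0,\qquad \chi'>-1\ \text{ on }(\rho_*,\infty).
$$
Set $I=\rho+b(s)\chi(\rho)$ and $f=I/\rho$, and use the form $f\lambda_{\rm st}=f\,ds+I\,d\theta$ in the plug. Its Reeb field is
$$
X=f^{-2}\big(I_\rho\,\partial_s-I_s\,\partial_\rho-f_\rho\,\partial_\theta\big). \tag{3.1}
$$
The function $I$ is conserved and has a nondegenerate saddle at $(s,\rho)=(0,\rho_*)$. Write its value there as $I_*=r_*^2/2$. Since $\rho+\chi(\rho)$ increases on $[\rho_*,\infty)$, we have $r_*<1$. The saddle is a hyperbolic closed orbit $\gamma_1$. On it $\dot\theta>0$, because $f_\rho=-I_*/\rho_*^2$.

In the region $\rho\ge\rho_*$ we have $I_\rho>0$ except at the saddle, and $I(s,\rho_*)\le I_*$. Thus every level $I>I_*$ in this region is a graph over $s$. The level $I=I_*$ in this region consists of the saddle and two separatrices.

It follows that an orbit entering the plug at radius $r>r_*$ leaves at the same radius, rotated by an angle $\tau(r)$. The function $\tau$ is smooth and vanishes for $r\ge1$. As $r\downarrow r_*$, the time spent near $\gamma_1$ diverges, so $\tau\to+\infty$. Orbits entering at radius $r_*$ converge to $\gamma_1$.

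The second region is $2\le s\le L-2$. Put $a=2-4\mu$. The symplectic isotopy $(x,y)\mapsto(ua+2^{-u}x,2^uy)$, $u\in[0,1]$, ends at
$$
F_\mu(x,y)=(a+x/2,\,2y)
$$
and keeps the disc $r\le5$ inside $r\le13$. Reparametrize it to be stationary near both ends. Cut off its Hamiltonian between $r=13$ and $r=14$, and stretch it over $2\le s\le L-2$. This gives a function $K_\mu(s,z)$ that is $O(1/L)$ in $C^1$. For large $L$, the form $(1+K_\mu)ds+\alpha$ is a contact form, since $1+K-\rho K_\rho>0$. Its Reeb field is a positive multiple of $\partial_s+Z$, where $\iota_Zd\alpha=d_zK_\mu$. Its transit map therefore equals $F_\mu$ on $r\le5$.

Let $\lambda_\mu$ be the resulting form on the solid torus.

**Proposition 3.1.** *The Reeb fields of $\lambda_\mu$ satisfy Hypotheses 1–3 with $m=1$, $\zeta=(s+1)/L$ and $\omega=0$.*

*Proof.* Consider an orbit that enters the plug at $re^{i\theta}$, with $r_*<r<5$, and leaves at $re^{i\theta'}$ with $\cos\theta'>0$. It closes after one circuit exactly when
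$$
\sin\theta=2\sin\theta',\qquad a=r\big(\cos\theta-\tfrac12\cos\theta'\big),\qquad \theta'\equiv\theta+\tau(r)\pmod{2\pi}. \tag{3.2}
$$
This is (1.2), up to adding a multiple of $2\pi$ to $\theta$. Since $|\vartheta'|\le1/2$, the map $\theta\mapsto\vartheta(\theta)-\theta$ is a decreasing diffeomorphism of $\mathbb R$. Hence (1.2) determines $\theta$ and $\mu$ as smooth functions of $r$.

For $r\ge1$ we get $\theta=0$ and $a=r/2$. For $r\le1$ we get $|a|\le3/2$. Thus $\mu<0$ for $r>4$, $\mu=0$ at $r=4$, and $0<\mu\le7/8$ for $r_*<r<4$. At $r=4$ the multipliers are $2$ and $1/2$. The period diverges as $r\downarrow r_*$. Reparametrizing $(r_*,4]$ by $\sigma$ gives Hypothesis 1.

Inside the plug, $\Gamma$ lies in $\{\rho\ge\rho_*\}$. So $\dot s>0$ on $\Gamma$ except along $\gamma_1$. An orbit in $\Gamma$ that misses $\Sigma$ therefore tends to $\gamma_1$ in both time directions, and it equals $\gamma_1$ because $s$ is monotone. This gives Hypothesis 2.

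Choose $U$ so that $r<5$ and $x>0$ on $U\cap\{s=1\}$, and $I\ge I_*$ on $U\cap\{s=0\}$. The last condition can be met because $I(0,\cdot)$ has a local minimum at $\rho_*$. An admissible closed orbit crosses $s=0$, so it enters the plug with $r\ge r_*$. Equality is impossible, since the orbit would converge to $\gamma_1$. Hence it satisfies (3.2) and is one of the $c_\sigma$.

A cycle leaves and enters the plug at radius $r_*$, so it satisfies the first two equations of (3.2) with $r=r_*$. These determine $\mu\in[1/8,7/8]$ from the entry angle. Since $\theta(r)\to-\infty$ continuously as $r\downarrow r_*$, every entry angle is a limit of entry angles along the branch. The cycle therefore lies in $\Gamma$. $\square$

**A geodesic flow on a torus.** Let $(s,\theta)\in(\mathbb R/4\mathbb Z)\times(\mathbb R/2\pi\mathbb Z)$. Choose a smooth, even, $2$-periodic function $R(s)\in[1,10]$ that equals $10$ near $s=0$. We require that $R=1$ only at odd integers, and that $R''(1)>0$.

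The metric $R^2(ds^2+d\theta^2)$ has two necks, at $s=\pm1$. Its unit-speed geodesics conserve the momentum $I=R^2\dot\theta$. A geodesic crosses a neck if $|I|<1$, is asymptotic to it or runs along it if $|I|=1$, and turns back if $|I|>1$. Between consecutive even values of $s$, a crossing geodesic turns through the angle
$$
\tau(I)=\int_0^2\frac{I\,ds}{\sqrt{R^2-I^2}}.
$$
This is an odd diffeomorphism $(-1,1)\to\mathbb R$, and $\tau'\ge\int_0^2ds/R\ge1/5$. Its inverse $J$ satisfies
$$
0<J'\le5,\qquad J(\pm\infty)=\pm1. \tag{3.3}
$$
Let $\gamma_1$ be the neck $s=-1$ traversed with $I=1$, and let $\gamma_2$ be the neck $s=1$ traversed with $I=-1$. Both are hyperbolic, since the curvature along them is negative.

We now add two thin *lenses*. Put $\beta(\theta)=(1-\cos\theta)/4$. Choose smooth functions $A(\theta)\ge1$ and $B(\theta,\mu)\ge1$, $2\pi$-periodic in $\theta$ and defined for $|\mu|\le1$, such that
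$$
A'(\theta)=100\,\theta\quad\text{for }|\theta|\le1,\qquad B_\theta=-100(\mu-\beta(\theta))\quad\text{for }|\mu-\beta(\theta)|\le0.05. \tag{3.4}
$$
To construct $B$, note that the band in (3.4) omits a neighbourhood of $\theta=\pi$ when $\mu\le0.3$, and a neighbourhood of $\theta=0$ when $\mu\ge0.2$. So there is a smooth function $\nu(\theta,\mu)$ with mean one in $\theta$ that vanishes on the band. The function $-100(\mu-\beta)+100(\mu-\tfrac14)\nu$ has mean zero in $\theta$. We take $B$ to be its primitive plus a large constant.

Fix a smooth $\kappa\ge0$, supported in $(-1,1)$, with $\int\kappa=1$. Define
$$
g_\mu=n^2(ds^2+d\theta^2),\qquad n=R(s)+\frac1\varepsilon\,\kappa\Big(\frac{s-2}{\varepsilon}\Big)A(\theta)+\frac1\varepsilon\,\kappa\Big(\frac s\varepsilon\Big)B(\theta,\mu). \tag{3.5}
$$
The lens $A$ at $s=2$ holds the geodesic near $\theta=0$. The lens $B$ at $s=0$ carries it around the torus as $\mu$ oscillates. On each circuit the geodesic gains one positive turn at $\gamma_1$ and one negative turn at $\gamma_2$, so its homotopy class does not change.

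**Proposition 3.2.** *For small $\varepsilon>0$, the geodesic flows of (3.5) satisfy Hypotheses 1–3 with $m=2$, $\zeta=(s+2)/2$ and $\omega=d\theta$. The geodesics $c_\sigma$ are simple, and the projection of $\Gamma$ to the torus misses a disc.*

The proof is given in §4.4.

## 4 Proofs

In §4.1 and §4.2 we prove Theorem 2.1. In §4.3 and §4.4 we derive and solve the matching conditions for the geodesic model. In §4.5 we transfer both models to general manifolds.

### 4.1 Closed Orbits Near $\Gamma$

Assume Hypotheses 1–3.

**Lemma 4.1.** *There is a compact neighbourhood $N\subset U$ of $\Gamma$ such that every complete orbit of $X$ in $N$ that misses $\Sigma$ is one of the $\gamma_j$.*

*Proof.* By hyperbolicity, $\bigcup_j\gamma_j$ has an open neighbourhood $W$ that contains no other complete orbit of any $X_\mu$. Suppose the lemma fails. Then there are complete orbits in arbitrarily small neighbourhoods of $\Gamma$ that miss $\Sigma$ and contain points outside $W$. A limit of these points lies in $\Gamma$ and outside $W$. Its orbit misses $\Sigma$, because a transverse crossing would persist. This contradicts Hypothesis 2. $\square$

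For a homotopy $Y$, let $\Omega(Y)\subset S(Y)$ consist of the admissible closed orbits of $Y$ that lie in $N$. This is a closed subset of $S(Y)$.

**Lemma 4.2.** *There are $\eta,T_0>0$ such that the following hold whenever $\|Y-X\|_{C^0}<\eta$.*

1. *Every orbit in $\Omega(Y)$ lies in the interior of $N$, relative to $M\times[0,1]$.*
2. *No orbit in $\Omega(Y)$ has $\mu=1$.*
3. *Every orbit in $\Omega(Y)$ with $\mu=0$ has period at most $T_0$.*

*Proof.* Let $Y^k\to X$ uniformly, and let $c^k\in\Omega(Y^k)$ have parameter $\mu_k$. We describe the limit of a subsequence.

For large $k$ we have $d\zeta(Y^k)>0$ on $\Sigma\cap N$. Since $\int_{c^k}d\zeta=m$, the set $\Sigma$ cuts $c^k$ into exactly $m$ segments, the $j$th lying in $j-1\le\zeta\le j$. Pass to a subsequence along which $\mu_k$ and the endpoints of the segments converge, and the durations converge in $(0,\infty]$. By Gronwall's inequality, pieces of bounded duration with convergent initial points converge to pieces of orbits of $X$.

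Suppose the duration of the $j$th segment tends to infinity. Its beginning converges to a forward half-orbit in $N$, and its end converges to a backward half-orbit in $N$. Neither meets $\Sigma$ except at its endpoint. By Lemma 4.1, both are asymptotic to $\gamma_j$.

Now take points of the segment whose distance in time from both ends tends to infinity. Any limit of such points has a complete orbit in $N$ that misses $\Sigma$, so it lies on $\gamma_j$. Thus, apart from two pieces of bounded duration, the segment stays in any prescribed neighbourhood of $\gamma_j$. When $m=2$, the integral of $\omega$ over the segment therefore tends to $+\infty$ if $j=1$, and to $-\infty$ if $j=2$.

Since $\int_{c^k}\omega=0$, either all durations stay bounded or all diverge. In the first case $c^k$ converges to an admissible closed orbit, which is some $c_\sigma$. In the second case $c^k$ accumulates only on the closure of a cycle. By Hypothesis 3, this closure lies in $\Gamma$ and $\lim\mu_k\in(0,1)$.

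In both cases $c^k$ lies in the interior of $N$ for large $k$. If $\mu_k\in\{0,1\}$, then only the first case is possible and the limit is $c_0$. A sequence violating any of the three statements is therefore impossible. $\square$

### 4.2 Persistence of the Catastrophe

We use the following properties of the Fuller index [5, 9]. It assigns a rational number to each compact open subset of the space of closed orbits $(x,T)$ of a vector field without zeros. The empty set has index $0$. A single nondegenerate orbit, taken with its least period, has index $\pm1$. If $C\subset S(Y)$ is compact and open, then its slices at $\mu=0$ and $\mu=1$ have the same index.

*Proof of Theorem 2.1.* Let $\|Y-X\|_{C^0}<\eta$, where we decrease $\eta$ so that no such $Y$ has a zero. Nearby elements of $S(Y)$ are uniformly close loops, so they have the same integrals of $d\zeta$ and $\omega$. By Lemma 4.2(1), the closed set $\Omega(Y)$ is therefore also open. For $Y=X$ it consists of the $c_\sigma$, which proves the first claim.

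Let $\Omega_0$ be the slice of $\Omega(Y)$ at $\mu=0$. Apply Lemma 4.2 to each homotopy $(1-t)X+tY$, $t\in[0,1]$. The corresponding slices at $\mu=0$ together form a compact open set of closed orbits for the homotopy $t\mapsto(1-t)X_0+tY_0$. At $t=0$ this set is the orbit $c_0$. Hence $\Omega_0$ is compact and has index $\pm1$.

Suppose that every point of $\Omega_0$ had a compact component in $S(Y)$. Each such point would lie in a compact open subset of $\Omega(Y)$, and finitely many of these subsets would cover $\Omega_0$. Their union has slice $\Omega_0$ at $\mu=0$. By Lemma 4.2(2), it has empty slice at $\mu=1$. This contradicts the invariance of the index. So some point of $\Omega_0$ has a noncompact component. That component lies in $\Omega(Y)$ and therefore misses $\{\mu=1\}$. $\square$

### 4.3 Passage Through a Lens

For a geodesic entering or leaving a lens, consider its continuation in the metric without lenses. We record the values $(\theta,I)$ at which this continuation meets the central circle of the lens. The *window* of the lens $A$ is the set $|I|\le3/2$, $|\theta|\le0.04$. The window of $B$ is the set $|I|\le3/2$, $|\mu-\beta(\theta)|\le0.04$.

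**Lemma 4.3.** *Let $W\in\{A,B\}$ and let $\varepsilon$ be small. A geodesic that enters the lens $W$ in the direction of increasing $s$, with data in the window, crosses it with $\dot s>0$. Its outgoing data are*
$$
(\theta,\ I+W_\theta)+O(\varepsilon),
$$
*where the error is $O(\varepsilon)$ in $C^1$ with respect to $(\theta,I,\mu)$.*

*Proof.* Let $I=n^2\dot\theta$, and let $\varepsilon u$ be the displacement in $s$ from the central circle. With $u\in[-1,1]$ as time, the geodesic equations are
$$
\frac{d\theta}{du}=\frac{\varepsilon I}{\sqrt{n^2-I^2}},\qquad \frac{dI}{du}=\kappa(u)\,W_\theta\,\Big(1-\frac{I^2}{n^2}\Big)^{-1/2}.
$$
Because $W\ge1$, we have $n\ge10$, $\kappa\le\varepsilon n$ and $|n_\theta|+|n_\mu|\le Cn$. For $|I|\le6$, the function $\kappa\,[(1-I^2/n^2)^{-1/2}-1]$ and its first derivatives in $(\theta,I,\mu)$ are therefore $O(\kappa/n^2)=O(\varepsilon)$.

So the system is $O(\varepsilon)$-close, together with these derivatives, to $d\theta/du=0$, $dI/du=\kappa W_\theta$. By (3.4), solutions of the latter that start in the window satisfy $|I|\le5.5$. Gronwall's inequality, applied to the equations and their linearizations, gives the stated transit map. Passing to the recorded data adds a shear that is $O(\varepsilon)$ in $C^1$. $\square$

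### 4.4 Matching Conditions on the Torus

*Proof of Proposition 3.2.* Consider a closed geodesic that crosses each lens once, through its window, and has $\int d\theta=0$. Lift its angle to $\mathbb R$. Let $\varphi$, with $|\varphi|\le0.04$, be its incoming angle at $A$, and let $\theta\in\mathbb R$ be its incoming angle at $B$. Let $I_1$ and $I_2$ be its momenta at the necks $s=-1$ and $s=1$. By Lemma 4.3 and (3.4), such geodesics correspond exactly to solutions of
$$
\begin{aligned}
I_1&=J(\theta-\varphi+e_1), &\qquad \varphi&=\tfrac1{100}(I_1-I_2)+e_3,\\
I_2&=J(\varphi-\theta+e_2), &\qquad \mu&=\beta(\theta)+\tfrac1{100}(I_1-I_2)+e_4.
\end{aligned} \tag{4.1}
$$
Here $e_1,e_3$ are functions of $(\varphi,I_2)$, and $e_2,e_4$ are functions of $(\theta,I_1,\mu)$ that are $2\pi$-periodic in $\theta$. All four are $O(\varepsilon)$ in $C^1$.

Fix $\theta$ and regard (4.1) as a fixed point problem for $(I_1,I_2,\varphi,\mu)$ in the box defined by the windows. The right-hand side maps the box into its interior. In the norm $\max\{|I_1|,|I_2|,10|\varphi|,10|\mu|\}$, it has Lipschitz constant at most $\frac12+O(\varepsilon)$, by (3.3). So there is a unique solution for each $\theta\in\mathbb R$, and it depends smoothly on $\theta$.

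When the errors vanish, the solution is
$$
I_1=-I_2=50\,\varphi_0(\theta),\qquad \varphi=\varphi_0(\theta),\qquad \mu=\beta(\theta)+\varphi_0(\theta), \tag{4.2}
$$
where $\varphi_0=J(\theta-\varphi_0)/50$. The function $\varphi_0$ is odd, has positive derivative, and tends to $1/50$ as $\theta\to\infty$. The true solution differs from (4.2) by $O(\varepsilon)$ uniformly in $\theta$. It also converges to (4.2) in $C^1$ on bounded intervals.

Choose $\theta_1>0$ so that $\beta'+\varphi_0'>0$ on $[-\theta_1,\theta_1]$. For small $\varepsilon$, the function $\mu(\theta)$ has positive derivative on this interval and a single zero $\theta_0=O(\varepsilon)$ there. Moreover, $0<\mu(\theta)<0.6$ for all $\theta>\theta_0$. Let $c_\sigma$ be the geodesic with $\theta=\theta_0+\sigma$. It is a graph over $s$, hence simple, and its length tends to infinity with $\sigma$.

The kernel of the linearization of (4.1) in all five variables is spanned by the tangent to the solution curve. At $\theta_0$ this tangent has a nonzero $\mu$-component. Hence the linearization at fixed $\mu=0$ has no kernel, and $c_0$ is nondegenerate. This proves Hypothesis 1.

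On $\Gamma$ we have $\dot s>0$ in the lenses. Outside them we have $\dot s\ge0$ and $|I|\le1$. Furthermore, $I_1\ge-O(\varepsilon)$ and $I_2\le O(\varepsilon)$. So $\dot s$ vanishes on $\Gamma$ only along $\gamma_1$ and $\gamma_2$. Since $s$ is monotone, these are the only orbits in $\Gamma$ that miss $\Sigma$. The signs of $d\theta$ on them are as required, and Hypothesis 2 follows.

Put $\delta=25\varphi_0(\theta_1)$. Choose $U$ so small that its orbits cross the lenses with $\dot s>0$, through the windows, and with $I_1>-\delta$. An admissible closed orbit in $U$ then solves (4.1). By (4.2), the condition $I_1>-\delta$ forces $\theta>-\theta_1$. The condition $\mu\ge0$ then forces $\theta\ge\theta_0$. So the orbit is one of the $c_\sigma$.

A cycle satisfies the two right-hand equations of (4.1) with $(I_1,I_2)=(1,-1)$. For a given $\theta$ modulo $2\pi$, these have a unique solution $(\varphi,\mu)$, and $\mu=\beta(\theta)+0.02+O(\varepsilon)\in(0,1)$. By (3.3) and uniqueness, this solution is the limit of the solutions of (4.1) at $\theta+2\pi k$ as $k\to\infty$. Hence the cycle lies in $\Gamma$, which proves Hypothesis 3.

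Finally, all orbits in $\Gamma$ cross the lens $A$ at angles near $0$. Their projections therefore miss a disc around $(s,\theta)=(2,\pi)$. $\square$

### 4.5 Extension to Other Manifolds

**Lemma 4.4.** *Let $P$ be a submanifold that is invariant under every $X_\mu$, and suppose $X|_P$ satisfies Hypotheses 1–3. Assume that every complete orbit in some neighbourhood of $\Gamma$ lies in $P$. Assume also that the linearized flow normal to $P$ is hyperbolic along $c_0$ and the $\gamma_j$. Then $X$ satisfies Hypotheses 1–3.*

*Proof.* Extend $\zeta$ and $\omega$ by the projection of a tubular neighbourhood, and take $U$ small. The orbit $c_0$ remains nondegenerate, and the $\gamma_j$ remain hyperbolic. Closed orbits and cycles in $U$ consist of complete orbits, so they lie in $P$. $\square$

*Proof of Theorem 2.2.* Let $\dim M=2d+3$. On $\mathbb C^d$, with coordinates $w_j=u_j+iv_j$, put
$$
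\alpha'=\tfrac12\sum(u_j\,dv_j-v_j\,du_j),\qquad E=\sum u_jv_j,\qquad Z_E=\sum(v_j\partial_{v_j}-u_j\partial_{u_j}).
$$
Let $\lambda_\mu$ and $X_\mu$ be the forms and Reeb fields of Proposition 3.1. For $|w|<1$, consider
$$
\tilde\lambda_\mu=\frac{\lambda_\mu+\alpha'}{1+E}.
$$
The field $X_\mu+Z_E$ preserves this form, and $\tilde\lambda_\mu(X_\mu+Z_E)=1$ because $\alpha'(Z_E)=E$. It is therefore the Reeb field. Every complete orbit with $w$ bounded has $w=0$, so Lemma 4.4 applies.

We next identify the contact structure. Let $\Phi_\mu(s,z)=(s,z/\sqrt{1+K_\mu})$. For large $L$ this is a compactly supported diffeomorphism. We have $\lambda_\mu=h_\mu\Phi_\mu^*\lambda_{\rm st}$, where $h_\mu=f$ in the plug and $h_\mu=1+K_\mu$ elsewhere. The map
$$
\Psi_\mu(p,w)=\big(\Phi_\mu(p),\,w/\sqrt{h_\mu(p)}\big)
$$
pulls $\lambda_{\rm st}+\alpha'$ back to $(\lambda_\mu+\alpha')/h_\mu$. After this change of coordinates, our model consists of positive multiples of $\lambda_{\rm st}+\alpha'$. It occupies a region $(\mathbb R/L\mathbb Z)\times D$, where the ball $D$ does not depend on $L$.

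Choose a positively transverse knot $\gamma\subset V$. One exists in any Darboux ball, and in part 2 we take the given orbit. By the neighbourhood theorem for contact submanifolds [10, §2.5], a neighbourhood of $\gamma$ in $V$ is contactomorphic to $(\mathbb R/\mathbb Z)\times B(\delta)$ with the structure $\ker(ds+\alpha+\alpha')$. Here $B(\delta)$ is a ball in $\mathbb C^{d+1}$. The scaling $(s,z,w)\mapsto(Ls,\sqrt Lz,\sqrt Lw)$ identifies this with $(\mathbb R/L\mathbb Z)\times B(\delta\sqrt L)$, which contains the model for large $L$.

The model forms are now positive multiples of $\lambda$ near $\Gamma$. A cutoff extends them to positive multiples of $\lambda$ on $M$ that equal $\lambda$ outside $V$. Theorem 2.1 gives part 1.

For part 2, note that $c_0$ has the form $s\mapsto(s,z(s),0)$, with $z$ bounded and $z'=O(1/L)$. The knots $s\mapsto(s,uz(s),0)$, $u\in[0,1]$, are therefore positively transverse. By contact isotopy extension [10, §2.6], they are the images of $\gamma$ under a contact isotopy $\psi_u$ supported in $V$. The forms $(\psi_u)_*\lambda$ carry the closed orbit $\gamma$ to $c_0$.

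Write $(\psi_1)_*\lambda=\lambda/H_0$, and write the extended model form at $\mu=0$ as $\lambda/H_1$. The Reeb field of $\lambda/H$ is the contact vector field of $H$, which depends linearly on $H$. Hence $c_0$ is a closed orbit of $\lambda/((1-u)H_0+uH_1)$ for every $u\in[0,1]$. Concatenate these two paths with the path from part 1. A strictly increasing reparametrization that is flat at the junctions makes the result smooth. $\square$

*Proof of Theorem 2.3.* For $Q=T^2\#Q'$, form the connected sum inside the disc from Proposition 3.2 and apply Theorem 2.1.

If $\dim Q=d+2\ge3$, embed $T^2\times\{w\in\mathbb R^d:|w|<1\}$ in a coordinate ball. Use the metric $(1+|w|^2)g_\mu+|dw|^2$ near $w=0$, and extend it to $Q$ by a cutoff. The torus $w=0$ is totally geodesic. A geodesic $(x,w)$ near it satisfies
$$
\ddot w=g_\mu(\dot x,\dot x)\,w.
$$
Along a complete orbit that stays near $\Gamma$, the function $|w|^2$ is bounded and convex, hence constant. Since $\dot x\ne0$, the equation then forces $w=0$. The normal linearization is $\ddot w=w$, which is hyperbolic. Lemma 4.4 and Theorem 2.1 complete part 1.

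For part 2, lift (3.5) to the cylinder $|s|\le2+2\varepsilon$, $\theta\in\mathbb R/4\pi\mathbb Z$. This cylinder has a lens $A$ near each end and is flat at its boundary. Close it smoothly with two rotationally symmetric caps to obtain a sphere. Geodesics in the caps with $I=0$ are meridians and pass through the poles.

We look for a geodesic from pole to pole, with incoming angles $\varphi,\theta,\varphi'$ at the three lenses. By Lemma 4.3, the matching conditions are
$$
\begin{aligned}
I_1&=J(\theta-\varphi+e_1),&\quad \varphi&=\tfrac1{100}I_1+e_3,&\quad \mu&=\beta(\theta)+\tfrac1{100}(I_1-I_2)+e_5,\\
I_2&=J(\varphi'-\theta+e_2),&\quad \varphi'&=-\tfrac1{100}I_2+e_4,
\end{aligned}
$$
with errors that are $O(\varepsilon)$ in $C^1$. The contraction argument of §4.4 applies, with $\varphi'$ weighted like $\varphi$. Without errors, the solution is $\varphi=\varphi'=J(\theta-\varphi)/100$ and $\mu=\beta(\theta)+2\varphi$. As before, we obtain a smooth family of solutions for $\theta\ge\theta_0$, with $\mu(\theta_0)=0$ and $0<\mu<1$ afterwards.

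The half-turn $\theta\mapsto\theta+2\pi$ is an isometry of every metric in the path, and its derivative at each pole is $-1$. Each of our arcs therefore joins with its image to form a smooth closed geodesic. Away from the poles, the two arcs meet each parallel in opposite points, so this geodesic is simple. Its length tends to infinity with $\theta$. $\square$

## 5 Discussion

We have shown that the estimate (1.1) restricts the shape of a branch of closed Reeb orbits but does not make the branch compact. The infinite oscillation that (1.1) demands is supplied by a closed loop of connecting orbits, as it is for localized patterns on a lattice. Because the resulting catastrophes are stable, a continuation argument for closed Reeb orbits or closed geodesics cannot avoid them by choosing a generic path near a given one. This does not affect existence theorems proved by variational or holomorphic curve methods, which do not follow individual orbits.

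Our example on $S^2$ uses a symmetry to make two strands of the geodesic travel around the loop together, and we do not claim that it is stable. The results of [3] suggest that breaking the symmetry would split this branch into isolas. We do not know whether geodesic flows on $S^2$ admit a stable sky catastrophe. We have not treated the projective plane or the Klein bottle.

Finally, our metrics have necks of negative curvature, and our contact forms are not constructed to be convex. It would be interesting to decide whether sky catastrophes occur for positively curved metrics, or for convex energy levels in $\mathbb R^{2n}$.

## References

[1] A. Abbondandolo, B. Bramham, U. Hryniewicz and P. Salomão. Sharp systolic inequalities for Reeb flows on the three-sphere. *Invent. Math.* 211 (2018).

[2] M. Beck, J. Knobloch, D. Lloyd, B. Sandstede and T. Wagenknecht. Snakes, ladders, and isolas of localized patterns. *SIAM J. Math. Anal.* 41 (2009).

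[3] J. J. Bramburger. Isolas of multi-pulse solutions to lattice dynamical systems. arXiv:2004.03578 (2020).

[4] J. J. Bramburger and B. Sandstede. Spatially localized structures in lattice dynamical systems. *J. Nonlinear Sci.* 30 (2020).

[5] S.-N. Chow and J. Mallet-Paret. The Fuller index and global Hopf bifurcation. *J. Differential Equations* 29 (1978).

[6] K. Cieliebak. Symplectic boundaries: creating and destroying closed characteristics. *Geom. Funct. Anal.* 7 (1997).

[7] T. H. Colding and W. P. Minicozzi II. Examples of embedded minimal tori without area bounds. *Int. Math. Res. Not.* (1999).

[8] R. L. Devaney. Blue sky catastrophes in reversible and Hamiltonian systems. *Indiana Univ. Math. J.* 26 (1977).

[9] F. B. Fuller. An index of fixed point type for periodic orbits. *Amer. J. Math.* 89 (1967).

[10] H. Geiges. *An Introduction to Contact Topology.* Cambridge University Press, 2008.

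[11] J. Knobloch, T. Rieß and M. Vielitz. Nonreversible homoclinic snaking. *Dyn. Syst.* 26 (2011).

[12] H. Poincaré. Sur les lignes géodésiques des surfaces convexes. *Trans. Amer. Math. Soc.* 6 (1905).

[13] Y. Savelyev. Extended Fuller index, sky catastrophes and the Seifert conjecture. *Internat. J. Math.* 29 (2018).

[14] Y. Savelyev. Gromov–Witten invariants of Riemann–Finsler manifolds. Preprint (2023).

[15] D. V. Turaev and L. P. Shilnikov. Blue sky catastrophes. *Dokl. Math.* 51 (1995).

[16] F. W. Wilson. On the minimal sets of non-singular vector fields. *Ann. of Math.* 84 (1966).

[17] P. D. Woods and A. R. Champneys. Heteroclinic tangles and homoclinic snaking in the unfolding of a degenerate reversible Hamiltonian–Hopf bifurcation. *Physica D* 129 (1999).
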